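\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem*{mainthm}{The Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\super}{\mathsf{sf}}
\DeclareMathOperator{\Wr}{Wr}

\title{The Magnitude of Balls in Every Dimension\\ via Fredholm Determinants and a Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Willerton expressed the magnitude of an odd dimensional Euclidean ball as a ratio of Hankel determinants. In this paper the magnitude is found in every dimension, the disc included. It is a ratio of two explicit Fredholm determinants, and its logarithmic derivative is given by a solution of the fifth Painlev\'e equation which is specified by a single initial value. The equation gives the expansions at small and large radius to all orders, shows that the $n$th root of the magnitude of the $n$-ball is a concave function of the radius, and shows that in even dimensions the magnitude is not an algebraic function. In odd dimensions Willerton's numerator and denominator are identified with specializations of Schur polynomials, and are proved to be coprime and to have log-concave coefficients.
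\end{abstract}

\section{Introduction}
\subsection{Background}
Magnitude is Leinster's numerical invariant of metric spaces~\cite{Leinster}. For a compact set $X\subset\R^n$, Meckes~\cite[Section~2]{MeckesPD} showed that it is given by
\begin{equation}\label{eq:def}
|X|=\sup_W\frac{W(X)^2}{\iint e^{-|x-y|}\,\dd W(x)\,\dd W(y)},
\end{equation}
where $W$ runs over the non-zero measures on $X$. Here and below, a \emph{measure} is a finite real signed measure.

Write $B^n_R$ for the $n$-ball of radius $R$. When $n$ is odd, \eqref{eq:def} leads to a boundary value problem for a differential operator, and Barcel\'o and Carbery~\cite{BC} used this to show that $|B^n_R|$ is a rational function of $R$. Willerton~\cite{W1} then found that function: for $n=2p+1$,
\begin{equation}\label{eq:Willerton}
|B^n_R|=\frac{H_2(R)}{n!\,R\,H_0(R)},\qquad H_s(R):=\det[\chi_{i+j+s}(R)]_{i,j=0}^p,
\end{equation}
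where the $\chi_i$ are the reverse Bessel polynomials. He also obtained the first three terms as $R\to\infty$. From his formula Meckes~\cite{MeckesIV} computed the derivative at $R=0$.

When $n$ is even the operator is non-local, and as far as we know no exact answer has been available, even for the disc (see~\cite[Chapter~6]{LeinsterBook}). The closest work is that of Gimperlein, Goffeng and Louca~\cite{GGL}, who extended the results of~\cite{GG} to smooth domains in all dimensions. They proved that the magnitude function continues meromorphically to $\C\setminus\{0\}$ and has an asymptotic expansion at infinity, and they discussed its expansion at $0$. For the disc they found $|B^2_R|=\frac12R^2+\frac32R+\frac98+O(R^{-1})$, and showed with computer algebra that this is not a polynomial.

\subsection{The main results}
The chief goal of this paper is to remove the hypothesis that $n$ is odd. Fix an integer $n\ge1$ and put
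\[
M(R):=|B^n_R|,\qquad b:=\frac{n+1}2,\qquad \lambda:=\frac{\sqrt\pi\,\Gamma(b)}{\Gamma(n/2)}.
\]
The constant $\lambda$ is half the first intrinsic volume of the unit ball. The role of the reverse Bessel polynomials will be taken by the entire function
\[
\kappa(x):=\frac{\sqrt\pi}{\Gamma(n/2)}\sum_{j=0}^\infty\frac{\Gamma\bigl(\frac{n+j}2\bigr)}{\Gamma\bigl(\frac{j+1}2\bigr)}\,\frac{(-x)^j}{j!}=1-\lambda x+\frac n2x^2-\cdots.
\]
From it we make two kernels,
\[
A(x,y):=\frac{\kappa''(x+y)-\kappa''(|x-y|)}{2\lambda},\qquad
\tilde A(x,y):=A(x,y)-\frac{\kappa'(x)\kappa'(y)}{\lambda}.
\]
Recall that the \textbf{Fredholm determinant} of a continuous kernel $A$ on $[0,R]$ is
\[
{\det}_R(I+A):=\sum_{m=0}^\infty\frac1{m!}\int_{[0,R]^m}\det[A(x_i,x_j)]_{i,j=1}^m\,\dd x_1\cdots\dd x_m.
\]

\begin{mainthm}
The following hold in every dimension $n\ge1$.
\begin{enumerate}
\item The magnitude of the ball is a ratio of two entire functions of $R$:
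\[
|B^n_R|=\frac{\det_R(I+A)}{\det_R(I+\tilde A)}.
\]
\item The magnitude is also given by
\[
|B^n_R|=\exp\int_0^R\frac{n\,\dd r}{r+\sigma(r)},
\]
where $\sigma$ is the unique solution of
\begin{equation}\label{eq:ODE}
2R\sigma(R+\sigma)\sigma''=(R+\sigma)^2\bigl(\sigma'^2+4\sigma^2-(n+1)^2\bigr)+\sigma^2\bigl(n^2-(1+\sigma')^2\bigr)
\end{equation}
which is analytic on $[0,\infty)$ and has $\sigma(0)=n/\lambda$. In terms of $Y=1-\frac{RM'}{nM}$ and $z=R^2$, this is the fifth Painlev\'e equation
\begin{equation}\label{eq:PV}
Y_{zz}=\Bigl(\frac1{2Y}+\frac1{Y-1}\Bigr)Y_z^2-\frac{Y_z}z+\frac{(Y-1)^2}{8z^2}\Bigl(n^2Y-\frac{(n+1)^2}Y\Bigr)+\frac Y{2z}.
\end{equation}
\item The function $R\mapsto|B^n_R|^{1/n}$ is concave, so the magnitude is log-concave, and for all $R\ge0$
\[
\frac{(R+n/\lambda)^n}{n!}\le|B^n_R|\le\frac{(R+b)^n}{n!}.
\]
\item Equation~\eqref{eq:ODE} determines recursively the Taylor series at $0$ and the asymptotic expansion at $\infty$. The latter has rational coefficients. They begin as follows:
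\begin{align*}
|B^n_R|&=1+\lambda R+(\lambda^2-n)R^2+\Bigl(\lambda^3-\frac{5n-1}3\lambda+\frac{n^2}{3\lambda}\Bigr)R^3+O(R^4),\\
n!\,|B^n_R|&=(R+b)^n-\frac{n(n-1)(n+1)^2}{48}(R+b)^{n-3}+O(R^{n-5}).
\end{align*}
\item If $n$ is even then $|B^n_R|$ is not an algebraic function of $R$.
\end{enumerate}
\end{mainthm}

\begin{proof}[Sketch proof]
The argument has five steps.
\begin{enumerate}
\item Project the ball onto a diameter, obtaining a weight equation on $[-R,R]$ (Section~\ref{sec:reduce}).
\item Solve that equation by a measure, using Fredholm theory (Section~\ref{sec:solve}).
\item Show that this measure satisfies a wave equation in which $R$ is the time (Section~\ref{sec:wave}).
\item Compute the effect of a dilation, which turns the wave equation into an equation for $M$ alone (Sections~\ref{sec:key} and~\ref{sec:ode}).
\item Study that equation with the maximum principle (Section~\ref{sec:concave}).\qedhere
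\end{enumerate}
\end{proof}

Several ingredients are borrowed. The function $\kappa$ comes from Matheron's turning bands construction~\cite{Matheron}, and Holt and Vaaler~\cite{HV} reduced other extremal problems on balls to the line. The third step is an instance of M.~G.~Krein's method for convolution equations on an interval (see~\cite{DM}); we prove what we need directly. Painlev\'e equations have arisen from such convolution equations in the work of Myers~\cite{Myers} and of Jimbo, Miwa, M\^ori and Sato~\cite{JMMS}. The operator $I+A$ has the Wiener--Hopf symbol $(\xi^2/(1+\xi^2))^b$, and determinants with symbols of this form were studied asymptotically by Basor and Ehrhardt~\cite{BE}.

\subsection{An example}
For the disc we have $\lambda=\pi/2$, so $\sigma(0)=4/\pi$, and the theorem gives
\begin{align*}
|B^2_R|&=1+\frac\pi2R+\Bigl(\frac{\pi^2}4-2\Bigr)R^2+\Bigl(\frac{\pi^3}8-\frac{3\pi}2+\frac8{3\pi}\Bigr)R^3+\cdots&&\text{near }0,\\
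|B^2_R|&=\frac12\Bigl(R+\frac32\Bigr)^2-\frac3{16}\Bigl(R+\frac32\Bigr)^{-1}+O(R^{-3})&&\text{as }R\to\infty.
\end{align*}
As a check, take $n=3$. Then $\sigma=2-2/(R+2)^2$ solves~\eqref{eq:ODE} with $\sigma(0)=3/2$, and we recover the known value $|B^3_R|=((R+2)^3-2)/6$.

\subsection{Odd balls revisited}
Let $n=2p+1\ge3$ and $\super(p)=\prod_{i=0}^pi!$. Willerton~\cite{W1} proved that
\[
N_p:=\frac{H_2}{\super(p)R^{p+1}}\qquad\text{and}\qquad D_p:=\frac{H_0}{\super(p)R^p}
\]
are monic polynomials with positive coefficients, of degrees $(p+1)(p+2)/2$ and $p(p-1)/2$. By~\eqref{eq:Willerton}, $M=N_p/(n!\,D_p)$. For $p\le22$ he checked that they are coprime and have log-concave coefficients. He also observed that $M$ appears to be log-concave, which is now part~3 of the Main Theorem, and in~\cite{W2} he conjectured a formula for $M'$. In Section~\ref{sec:odd} we prove the following.

\begin{thm}\label{thm:odd}
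Let $n=2p+1\ge3$.
\begin{enumerate}
\item The coefficients of $N_p$ and of $D_p$ form log-concave, hence unimodal, sequences.
\item The polynomials $N_p$ and $D_p$ are coprime and have simple roots. So in lowest terms the denominator of $|B^n_R|$ has degree exactly $p(p-1)/2$.
\item We have $\displaystyle\frac{\dd}{\dd R}|B^n_R|=\frac{H_1^2}{(2p)!\,R^2H_0^2}$.
\end{enumerate}
\end{thm}

The recent preprint~\cite{Pendyala} treats a number of problems about magnitude and refers to~\cite{W2}. We have not been able to consult its full text, so there may be some overlap, and in particular we claim no priority for part~3.

\subsection{Remaining questions}
Three observations from~\cite{W1} are not proved here: that $N_p$ and $D_p$ are irreducible, that their roots lie in the sector $3\pi/4<\arg R<5\pi/4$, and that the numerator of $-(\log M)''$ has positive coefficients.

\section{Reduction to an interval}\label{sec:reduce}
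In this section we replace the ball by a diameter, at the cost of changing the kernel $e^{-|x|}$ to $K(x):=\kappa(|x|)$. We write $\hat w(\xi)=\int e^{-ix\cdot\xi}\,\dd w(x)$, and $\dd\theta$ for the uniform probability measure on $S^{n-1}$. The \textbf{projection} $W_\theta$ of a measure $W$ on $\R^n$ is its image under $x\mapsto x\cdot\theta$. Let $\mu$ be the probability measure on $\R$ with
\[
\dd\mu(\xi)=\text{const}\cdot|\xi|^{n-1}(1+\xi^2)^{-b}\,\dd\xi.
\]

\begin{lemma}\label{lem:lift}
If $u$ is a smooth even real function supported in $[-R,R]$, then there is a smooth real function $W$ supported in $B^n_R$ with $W_\theta=u$ for all $\theta$.
\end{lemma}
\begin{proof}
As $\hat u$ is even, $\zeta\mapsto\hat u(\sqrt{\zeta\cdot\zeta})$ is entire on $\C^n$. We have
\[
2\bigl(\operatorname{Im}\sqrt{\zeta\cdot\zeta}\bigr)^2=|\zeta\cdot\zeta|-\operatorname{Re}(\zeta\cdot\zeta)\le2|\operatorname{Im}\zeta|^2,
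\]
so this function is $O(e^{R|\operatorname{Im}\zeta|})$. By the Paley--Wiener--Schwartz theorem it is $\hat W$ for a distribution $W$ supported in $B^n_R$. On $\R^n$ it is real, even and rapidly decreasing, so $W$ is real and smooth. Finally $\widehat{W_\theta}(\xi)=\hat W(\xi\theta)=\hat u(\xi)$.
\end{proof}

\begin{lemma}\label{lem:K}
We have $\int K(x\cdot\theta)\,\dd\theta=e^{-|x|}$ for $x\in\R^n$, and $K=\hat\mu$.
\end{lemma}
\begin{proof}
For the first statement integrate the series for $\kappa$ term by term, using
\[
\int|\theta_1|^j\,\dd\theta=\frac{\Gamma(\frac n2)\Gamma(\frac{j+1}2)}{\sqrt\pi\,\Gamma(\frac{n+j}2)}.
\]
The Fourier transform of $e^{-|x|}$ on $\R^n$ is a multiple of $(1+|\xi|^2)^{-b}$, so Fourier inversion in polar coordinates gives $\int\hat\mu(x\cdot\theta)\,\dd\theta=e^{-|x|}$ as well. Hence for $u$ and $W$ as in Lemma~\ref{lem:lift} we have $\int Ku=\int e^{-|x|}W=\int\hat\mu\,u$. Since $K$ and $\hat\mu$ are even and continuous, they are equal.
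\end{proof}

It follows that the \textbf{energy}
\[
E(\nu):=\iint K(x-y)\,\dd\nu(x)\,\dd\nu(y)=\int|\hat\nu|^2\,\dd\mu
\]
of a non-zero measure $\nu$ on $\R$ is positive. As $K*\nu$ is continuous, this gives the following uniqueness principle.

\begin{lemma}\label{lem:unique}
If $\nu$ is a measure on $[-R,R]$ with $K*\nu=0$ on $(-R,R)$, then $\nu=0$.\qed
\end{lemma}

\begin{prop}\label{prop:reduce}
Suppose that $w$ is an even measure on $[-R,R]$ which satisfies the \textbf{weight equation} $K*w=1$ on $[-R,R]$. Then $w$ has total mass $M(R)$, and every measure $\nu$ on $[-R,R]$ satisfies
\begin{equation}\label{eq:reproduce}
\int\hat w\,\hat\nu\,\dd\mu=\hat\nu(0)\qquad\text{and}\qquad\hat\nu(0)^2\le M(R)E(\nu).
\end{equation}
\end{prop}
\begin{proof}
Let $m=\hat w(0)$. The first identity in~\eqref{eq:reproduce} says that $\int K*w\,\dd\nu=\int\dd\nu$. It gives $E(w)=m$, and then $\hat\nu(0)^2\le mE(\nu)$ by Cauchy--Schwarz. It remains to show that $m=M(R)$.

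If $W$ is a measure on $B^n_R$ then, by Lemma~\ref{lem:K},
\[
\iint e^{-|x-y|}\,\dd W\,\dd W=\int E(W_\theta)\,\dd\theta\ge\frac{W(B^n_R)^2}m.
\]
So $M(R)\le m$. Conversely, let $\rho$ be a smooth even function of integral $1$ supported in $[-R,R]$, and define $u_\epsilon$ by $\hat u_\epsilon(\xi)=\hat w((1-\epsilon)\xi)\hat\rho(\epsilon\xi)$. This is smooth, even, supported in $[-R,R]$ and of mass $m$. By dominated convergence $E(u_\epsilon)\to m$ as $\epsilon\to0$. Using its lift from Lemma~\ref{lem:lift} in~\eqref{eq:def} gives $M(R)\ge m^2/E(u_\epsilon)$, so $M(R)\ge m$.
\end{proof}

\section{Solving the weight equation}\label{sec:solve}
Here we solve the weight equation and prove part~1 of the Main Theorem. On the ball itself the solution is in general only a distribution, but on the interval it is a measure.

\begin{prop}\label{prop:solve}
For $R>0$ the weight equation has a solution
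\[
w_R=\gamma(R)(\delta_R+\delta_{-R})+\phi(R,|x|)\mathbf 1_{[-R,R]}\,\dd x,
\]
where $\gamma$ is analytic on $[0,\infty)$ with $\gamma(0)=\frac12$, and $\phi$ is smooth on $\{0\le x\le R,\ R>0\}$. Moreover $I+A$ is invertible on $C[0,R]$, and
\begin{equation}\label{eq:resolvent}
\frac1{M(R)}=1-\frac1\lambda\int_0^R\kappa'\cdot(I+A)^{-1}\kappa'\,\dd x.
\end{equation}
In particular $M$ is analytic on $[0,\infty)$, with $M(0)=1$ and $M'(0)=\lambda$.
\end{prop}
\begin{proof}
To a smooth function $v$ on $[0,R]$ associate the even measure
\[
w[v]:=v(R)(\delta_R+\delta_{-R})-v'(|x|)\mathbf 1_{[-R,R]}\,\dd x,
\]
which has mass $2v(0)$. Integration by parts gives
\[
(K*w[v])(x)=2v(0)K(x)+\int_0^R\bigl(K'(x+y)-K'(x-y)\bigr)v(y)\,\dd y.
\]
The derivative $K'$ jumps by $-2\lambda$ at $0$. So for $0<x<R$,
\[
(K*w[v])'=2v(0)\kappa'+2\lambda(I+A)v.
\]
Now suppose that for some constant $c$ we have
\begin{equation}\label{eq:fredholm}
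(I+A)v=-\frac{c\,\kappa'}{2\lambda}.
\end{equation}
As $A(0,y)=0$, this forces $v(0)=c/2$. Thus $w[v]$ has mass $c$, and $K*w[v]$ is constant on $[-R,R]$, with value $c+2\int_0^R\kappa'v$.

Rescaled to $[0,1]$, the operator $A$ has kernel
\[
\frac R{2\lambda}\bigl(\kappa''(R(x+y))-\kappa''(R|x-y|)\bigr).
\]
Splitting the integral at $y=x$ shows that this is an entire family, in $R$, of bounded operators $C^j[0,1]\to C^{j+1}[0,1]$, for every $j\ge0$. So it is compact on each $C^j[0,1]$, and continuous solutions of~\eqref{eq:fredholm} are smooth.

If $c=0$ then $w[v]$ has zero mass and constant potential, hence zero energy, so $v=0$. By the Fredholm alternative the rescaled $I+A$ is invertible on each $C^j[0,1]$ for $R>0$, and at $R=0$ it is the identity. Its inverse is therefore analytic in $R\ge0$.

Take $c=1$. The solution $v$ is jointly smooth in $R$ and $x$, and after rescaling it is the constant $\frac12$ at $R=0$. The constant value of $K*w[v]$ is the right hand side of~\eqref{eq:resolvent}. It is also $E(w[v])$, so it is positive. Dividing $w[v]$ by this value gives $w_R$, and Proposition~\ref{prop:reduce} gives~\eqref{eq:resolvent}. Finally, \eqref{eq:resolvent} shows that $1/M=1-\lambda R+O(R^2)$.
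\end{proof}

\begin{proof}[Proof of part 1 of the Main Theorem]
The kernels $A$ and $\tilde A$ differ by a kernel of rank one, so the right hand side of~\eqref{eq:resolvent} equals $\det_R(I+\tilde A)/\det_R(I+A)$. After rescaling to $[0,1]$, both kernels are entire in $R$ and locally uniformly bounded. By Hadamard's inequality both Fredholm series converge locally uniformly on $\C$.
\end{proof}

\section{The differential equation}
In this section we prove part~2 of the Main Theorem. We work with the Fourier transform
\[
k_R(\xi):=\hat w_R(\xi)=2\gamma(R)\cos R\xi+2\int_0^R\phi(R,x)\cos x\xi\,\dd x,
\]
which has $k_R(0)=M(R)$. Dots denote derivatives of $k_R$ with respect to $R$. For real $\xi$, and locally uniformly in $R>0$, we have
\begin{equation}\label{eq:growth}
k_R=O(1),\qquad\dot k_R=O(1+|\xi|),\qquad\ddot k_R=O(1+\xi^2).
\end{equation}

\subsection{A wave equation}\label{sec:wave}
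\begin{thm}\label{thm:wave}
For $R>0$ we have $M'=4\lambda\gamma^2>0$ and, writing $q:=M''/(2M')$,
\begin{equation}\label{eq:wave}
\ddot k_R-2q\,\dot k_R+\xi^2k_R=0\qquad\text{for all }\xi\in\C.
\end{equation}
\end{thm}
\begin{proof}
Suppose that $\gamma(R)=0$. Then $w_R$ is a function of bounded variation, so its distributional derivative is a measure on $[-R,R]$, and the potential $(K*w_R)'$ of this measure vanishes on $(-R,R)$. By Lemma~\ref{lem:unique} the derivative is zero, so $w_R=0$, which is absurd. Hence $\gamma$ never vanishes.

Write $\equiv$ for equality modulo Fourier transforms of measures on $[-R,R]$. Differentiating gives the first two lines below, and integrating by parts twice gives the third:
\begin{align*}
\dot k_R&\equiv-2\gamma\,\xi\sin R\xi,\\
\ddot k_R&\equiv-2\gamma\,\xi^2\cos R\xi-\bigl(4\gamma'+2\phi(R,R)\bigr)\xi\sin R\xi,\\
\xi^2k_R&\equiv2\gamma\,\xi^2\cos R\xi+2\phi(R,R)\,\xi\sin R\xi.
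\end{align*}
Therefore $\gamma(\ddot k_R+\xi^2k_R)-2\gamma'\dot k_R=\hat\nu$ for an even measure $\nu$ on $[-R,R]$.

Let $u$ be smooth with compact support in $(-R,R)$. By~\eqref{eq:reproduce}, $\int k_S\hat u\,\dd\mu=\hat u(0)$ for all $S$ near $R$, so $\int\dot k_R\hat u\,\dd\mu=\int\ddot k_R\hat u\,\dd\mu=0$. Applying~\eqref{eq:reproduce} to $u''$ gives $\int\xi^2k_R\hat u\,\dd\mu=0$. Thus $\int(K*\nu)u=\int\hat\nu\hat u\,\dd\mu=0$, and $\nu=0$ by Lemma~\ref{lem:unique}.

This proves~\eqref{eq:wave} with $\gamma'/\gamma$ in place of $q$. Putting $\xi=0$ gives $\gamma M''=2\gamma'M'$. So $M'/\gamma^2$ is constant, and its value at $R=0$ is $4\lambda$. Hence $\gamma'/\gamma=q$.
\end{proof}

\subsection{The key identity}\label{sec:key}
The density of $\mu$ is singular at $\xi=\pm i$, and this suggests defining
\[
f(R):=k_R(i),\qquad g(R):=1-\int\frac{k_R(\xi)}{1+\xi^2}\,\dd\mu(\xi).
\]
\begin{thm}\label{thm:key}
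For $R>0$, both $f$ and $g$ satisfy $y''=2qy'+y$, and
\begin{equation}\label{eq:key}
f'g-fg'=M',\qquad 2b\,fg=nM-RM'>0.
\end{equation}
\end{thm}
\begin{proof}
For $f$, put $\xi=i$ in~\eqref{eq:wave}. For $g$, we may differentiate under the integral sign by~\eqref{eq:growth}. Taking $\nu=\delta_0$ in~\eqref{eq:reproduce} gives $\int k_R\,\dd\mu=1$, so
\[
g''-2qg'=\int\frac{\xi^2k_R}{1+\xi^2}\,\dd\mu=g.
\]

Next consider the symmetric function
\[
J(R,S):=\int\frac{k_Rk_S}{1+\xi^2}\,\dd\mu,
\]
which is continuously differentiable by~\eqref{eq:growth}. Since $\int e^{\pm x}\,\dd w_S=f(S)$, the function $\frac12e^{-|\cdot|}*(w_S-f(S)\delta_0)$ vanishes outside $[-S,S]$. Its Fourier transform is $(k_S-f(S))/(1+\xi^2)$. For $S\le R$ we may use it as $\nu$ in~\eqref{eq:reproduce}, obtaining $J(R,S)-f(S)(1-g(R))=M(S)-f(S)$. That is,
\begin{equation}\label{eq:J}
J(R,S)=M(S)-f(S)g(R)\qquad\text{for }S\le R.
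\end{equation}
By symmetry the two partial derivatives of $J$ agree on the diagonal. So $-fg'=M'-f'g$, which is the first identity.

For the second, fix $R$. For $s>0$ the function $k_R(s\xi)$ is the Fourier transform of a measure of mass $M(R)$ on $[-sR,sR]$. Its energy is
\[
\mathcal E(s)=\int k_R(s\xi)^2\,\dd\mu(\xi)=\int k_R(\xi)^2\,s^{-n}\Bigl(\frac{1+\xi^2}{1+\xi^2/s^2}\Bigr)^b\,\dd\mu(\xi).
\]
By~\eqref{eq:reproduce} we have $\mathcal E(s)M(sR)\ge M(R)^2$, with equality at $s=1$. So the derivative of the left hand side vanishes there, which gives $\mathcal E'(1)=-RM'(R)$. On the other hand, differentiating the last integral gives
\[
\mathcal E'(1)=-nM+2b\int\frac{\xi^2k_R^2}{1+\xi^2}\,\dd\mu.
\]
The integral here is positive, and it equals $M-J(R,R)$, which is $fg$ by~\eqref{eq:J}.
\end{proof}

\subsection{Eliminating $f$ and $g$}\label{sec:ode}
\begin{proof}[Proof of part 2 of the Main Theorem]
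Define
\[
\sigma:=\frac{nM}{M'}-R=\frac{2b\,fg}{M'},\qquad t:=\frac{b\,(fg)'}{M'}.
\]
Then $\sigma$ is positive and analytic on $[0,\infty)$ with $\sigma(0)=n/\lambda$, and $M'/M=n/(R+\sigma)$. We claim that
\begin{equation}\label{eq:system}
\sigma'=2t-2q\sigma,\qquad t=\frac{n-1}2-Rq,\qquad t'=\sigma+\frac{t^2-b^2}\sigma.
\end{equation}
The first equation comes from differentiating $\sigma=2bfg/M'$, and the second from differentiating $2bfg=nM-RM'$. For the third, the differential equation for $f$ and $g$ gives $t'=2b(fg+f'g')/M'$, and the first identity in~\eqref{eq:key} gives
\[
4fg\,f'g'=\bigl((fg)'\bigr)^2-M'^2=M'^2\,\frac{t^2-b^2}{b^2}.
\]

Substituting $2t=\sigma'+2q\sigma$ into the third equation of~\eqref{eq:system} yields
\begin{equation}\label{eq:green}
2\sigma\sigma''-\sigma'^2+(n+1)^2=4\sigma^2(1+q^2-q').
\end{equation}
The first two equations give $2q=(n-1-\sigma')/(R+\sigma)$, and so
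\[
4(q^2-q')=\frac{2\sigma''}{R+\sigma}+\frac{n^2-(1+\sigma')^2}{(R+\sigma)^2}.
\]
Putting this into~\eqref{eq:green} gives~\eqref{eq:ODE}. The substitution $\sigma=RY/(1-Y)$ turns~\eqref{eq:ODE} into
\[
Y''=\Bigl(\frac1{2Y}+\frac1{Y-1}\Bigr)Y'^2-\frac{Y'}R+\frac{(Y-1)^2}{2R^2}\Bigl(n^2Y-\frac{(n+1)^2}Y\Bigr)+2Y,
\]
and with $z=R^2$ this is~\eqref{eq:PV}.

For uniqueness, rearrange~\eqref{eq:ODE} as
\[
2R\sigma(R+\sigma)\sigma''+2\sigma^2\sigma'=R(R+2\sigma)\sigma'^2+(n^2-1)\sigma^2+(R+\sigma)^2\bigl(4\sigma^2-(n+1)^2\bigr)
\]
and write $\sigma=\sum_js_jR^j$. The coefficient of $R^j$ expresses $2(j+1)^2s_0^2s_{j+1}$ as a polynomial in $s_0,\dots,s_j$. So $s_0=n/\lambda$ determines the whole series.
\end{proof}

The first two steps of this recursion give
\begin{equation}\label{eq:s1}
s_1=2s_0^2-n-1,\qquad s_2=3s_0^3-(2n+1)s_0.
\end{equation}
Together with $(R+\sigma)M'=nM$ these give the Taylor coefficients in part~4.

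\section{Concavity and asymptotics}\label{sec:concave}
In this section we prove the rest of the Main Theorem. Besides the differential equation we use two known facts: $M(R)\ge|B^1_R|=1+R$, since the ball contains a diameter, and $M(R)/R^n\to1/n!$ as $R\to\infty$~\cite[Theorem~1]{BC}.

\subsection{Concavity}
\begin{lemma}\label{lem:limit}
If $\sigma$ is monotone and bounded for large $R$, then $\sigma\to b$.
\end{lemma}
\begin{proof}
For large $R$ the function $h=|\sigma'|$ is smooth and integrable. So we can choose $T_j\to\infty$ with $\epsilon_j:=h(T_j)+1/j\to0$. On $[T_j-1,T_j+1]$ the function $h(R)+\epsilon_j(R-T_j)^2$ has its minimum at an interior point $R_j$, and there $|\sigma'|\le\epsilon_j$ and $|\sigma''|\le2\epsilon_j$. Divide~\eqref{eq:ODE} by $(R+\sigma)^2$ and let $R=R_j\to\infty$. We find that $4(\lim\sigma)^2=(n+1)^2$.
\end{proof}

\begin{prop}\label{prop:mono}
On $(0,\infty)$ we have $\sigma'\ge0$ and $t\le b$, and $\sigma\to b$ as $R\to\infty$.
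\end{prop}
\begin{proof}
Put
\[
\Phi(R):=4\sigma^2+(n^2-1)\Bigl(\frac\sigma{R+\sigma}\Bigr)^2-(n+1)^2.
\]
By~\eqref{eq:ODE}, at a point $R>0$ with $\sigma'=0$ the sign of $\sigma''$ is that of $\Phi$. By~\eqref{eq:s1}, $\Phi(0)=2\sigma'(0)$.

Suppose that $(R_0,R_1)\subset(0,\infty)$ is a maximal interval on which $\sigma'<0$. Then $\Phi(R_0)\le0$, whether or not $R_0=0$, and $\Phi$ is strictly decreasing on the interval. If $R_1$ were finite we would have $\sigma'(R_1)=0$ and $\sigma''(R_1)<0$, which is incompatible with $\sigma'<0$ to the left of $R_1$. So $R_1=\infty$, and Lemma~\ref{lem:limit} gives $\sigma(R_0)>b$. But then $\Phi(R_0)>0$, a contradiction. Hence $\sigma'\ge0$.

If $t>b$ at some point, then by the third equation of~\eqref{eq:system} it remains so thereafter. The second equation then gives $RM''/M'=n-1-2t<-2$, so $M'=O(R^{-2})$ and $M$ is bounded, which is false. Hence $t\le b$.

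If $\sigma>b$ at some point, then from there on $t'\ge\sigma-b^2/\sigma$ is bounded below by a positive constant, contradicting $t\le b$. So $\sigma\le b$, and Lemma~\ref{lem:limit} applies.
\end{proof}

\begin{proof}[Proof of part 3 of the Main Theorem]
The function $F=M^{1/n}$ satisfies $F'=F/(R+\sigma)$, so
\[
F''=-\frac{F\sigma'}{(R+\sigma)^2}\le0.
\]
Since $F$ is concave and $F/R\to(n!)^{-1/n}$, we have $F'\ge(n!)^{-1/n}$. Therefore
\[
F=(R+\sigma)F'\ge(R+n/\lambda)(n!)^{-1/n}.
\]
Since $\sigma\le b$, the ratio $F/(R+b)$ is non-decreasing, so it is at most its limit $(n!)^{-1/n}$.
\end{proof}

\subsection{The expansion at infinity}
\begin{proof}[Proof of parts 4 and 5 of the Main Theorem]
By~\eqref{eq:system} we have $R\sigma'+(n-1)\sigma=2t(R+\sigma)$. So Proposition~\ref{prop:mono} shows that $\sigma'$ is bounded for $R\ge1$, and by~\eqref{eq:ODE} so is $\sigma''$. As $\sigma$ converges, it follows that $\sigma'\to0$.

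Write~\eqref{eq:ODE} as $\sigma''=\Psi(1/R,\sigma,\sigma')$, where
\[
\Psi(\epsilon,s,v)=\frac{1+\epsilon s}{2s}\Bigl(v^2+4s^2-4b^2+\frac{\epsilon^2s^2\,(n^2-(1+v)^2)}{(1+\epsilon s)^2}\Bigr).
\]
At $(0,b,0)$ we have $\Psi=0$, $\partial_s\Psi=4$ and $\partial_v\Psi=0$. Hence there is a unique formal solution $b+\sum_{j\ge1}c_jR^{-j}$: the coefficient of $R^{-j}$ expresses $4c_j$ as a polynomial over $\Q$ in $c_1,\dots,c_{j-1}$.

Let $\eta$ be $\sigma$ minus the terms of this series up to $R^{-m}$. Then $\eta\to0$ and $\eta'\to0$, and the mean value theorem gives
\[
L\eta:=\eta''-\beta\eta'-\alpha\eta=O(R^{-m-1}),\qquad\text{where }\alpha(R)\to4\text{ and }\beta(R)\to0.
\]
Choose $R_0$ large and then $C$ large. Each of the functions $\eta_\pm=\pm\eta-CR^{-m-1}$ is negative at $R_0$, tends to $0$, and satisfies $L\eta_\pm>0$ on $[R_0,\infty)$. Neither can have a positive maximum, so $|\eta|\le CR^{-m-1}$. Thus the formal solution is the asymptotic expansion of $\sigma$.

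Now
\[
\log\frac{n!\,M(R)}{(R+b)^n}=-\int_R^\infty\Bigl(\frac n{r+\sigma(r)}-\frac n{r+b}\Bigr)\dd r,
\]
so $M$ has an asymptotic expansion with rational coefficients too. The first terms of the formal solution are
\[
\sigma=b-\frac{b(n^2-1)}{8(R+b)^2}+O(R^{-4}),
\]
and these give the terms stated in part~4.

Finally, suppose that $M$ is algebraic. Being meromorphic on $\C$, it is then rational. Its Laurent series at infinity is its asymptotic expansion, so it has rational coefficients. The coefficients of a numerator and denominator of $M$ can therefore be found by solving linear equations over $\Q$, and $M\in\Q(R)$. Hence $\lambda=M'(0)$ is rational. But for even $n$ the number $\lambda$ is a non-zero rational multiple of $\pi$.
\end{proof}

\section{Schur polynomial formulae for odd balls}\label{sec:odd}
In this section we prove Theorem~\ref{thm:odd}. Throughout, $n=2p+1\ge3$, so $b=p+1$.

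\subsection{From Hankel determinants to Wronskians}
Define polynomials $h_j(R)$ by $\sum_jh_jz^j=(1+z)^be^{Rz}$. Thus $h_j=(1+\partial_R)^bR^j/j!$ and $h_j'=h_{j-1}$. Consider the Wronskians
\[
U_k:=\Wr(h_1,h_3,\dots,h_{2k-1})=\Wr(h_0,h_2,\dots,h_{2k}),\qquad U_0=1.
\]
The polynomial $U_k$ has degree $k(k+1)/2$ and positive leading coefficient. Let $\Theta_k$ be its monic multiple. Up to normalization these are the Umemura polynomials of the third Painlev\'e equation~\cite{KM}, which are special cases of the polynomials of Adler and Moser~\cite{AM}.

\begin{prop}\label{prop:wronskian}
We have $D_p=\Theta_{p-1}$, $N_p=\Theta_{p+1}$ and $H_1=\pm\super(p)R^{p+1}\Theta_p$.
\end{prop}
\begin{proof}
Recall from~\cite{W1} that $\chi_i=e^RR^{2i}\psi_i$, where $\psi_0=e^{-R}$ and $\psi_{i+1}=-\psi_i'/R$. Extend this recursion to negative indices by $\psi_{i-1}(R)=\int_R^\infty r\psi_i(r)\,\dd r$. Then $e^R\psi_{-j}$ is a monic polynomial of degree $j$. For $s\in\{0,1,2\}$ put $k=p+s$ and $C_k=\prod_{j=0}^{k-1}2^jj!$. We evaluate
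\[
\mathcal W:=\Wr(1,R^2,\dots,R^{2k-2},\psi_{-p},\dots,\psi_0)
\]
in two ways.

First change the variable to $u=R^2/2$, so that $\partial_u\psi_i=-\psi_{i+1}$. The Wronskian in $R$ is $R^{\binom{k+b}2}$ times the Wronskian in $u$, and the latter is block triangular. Hence
\[
\mathcal W=\pm C_kR^{\binom{k+b}2}\det[\psi_{i+j+s}]_{i,j=0}^p=\pm C_kR^{\binom{k+b}2-2bk}e^{-bR}H_s.
\]

Second, the monic differential operator of order $b$ which kills $\psi_{-p},\dots,\psi_0$ is $P=(1+\partial_R)^b$. Row operations therefore give
\[
\mathcal W=\pm\Wr(\psi_0,\dots,\psi_{-p})\,\Wr\bigl(P(1),P(R^2),\dots,P(R^{2k-2})\bigr).
\]
The first factor is $\super(p)e^{-bR}$. The second is a multiple of $U_{k-1}$, with leading coefficient $\prod_{0\le i<j<k}(2j-2i)=C_k$.

Comparing the two answers gives $H_s=\pm\super(p)R^{2bk-\binom{k+b}2}\Theta_{k-1}$. For $s=0,1,2$ the exponent is $p$, $p+1$, $p+1$ respectively. The signs for $s=0,2$ are positive because $D_p$ and $N_p$ are monic.
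\end{proof}

\begin{proof}[Proof of part 3 of Theorem~\ref{thm:odd}]
We follow the argument of~\cite{AM}. For a list of functions $G$, Jacobi's identity says that
\[
\Wr\bigl(\Wr(G,u),\Wr(G,v)\bigr)=\Wr(G)\Wr(G,u,v).
\]
Take $G=(h_1,h_3,\dots,h_{2p-1})$, $u=1$ and $v=h_{2p+1}$. The four Wronskians involving $G$ are, in order, $\pm U_{p-1}$, $U_{p+1}$, $U_p$ and $\pm U_p$. Comparing leading coefficients, we get
\[
\Theta_{p+1}'\Theta_{p-1}-\Theta_{p+1}\Theta_{p-1}'=n\,\Theta_p^2.
\]
As $M=\Theta_{p+1}/(n!\,\Theta_{p-1})$, this gives $M'=\Theta_p^2/((2p)!\,\Theta_{p-1}^2)$. Now apply Proposition~\ref{prop:wronskian}.
\end{proof}

\subsection{Log-concavity of the coefficients}
A homogeneous polynomial $\sum_\alpha a_\alpha x^\alpha$ is called \textbf{denormalized Lorentzian} if $\sum_\alpha a_\alpha x^\alpha/\alpha!$ is Lorentzian in the sense of Br\"and\'en and Huh. We need only three facts about this class.
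\begin{enumerate}
\item It contains every Schur polynomial (Huh, Matherne, M\'esz\'aros and St.~Dizier~\cite[Theorem~3]{HMMS}).
\item If it contains $P(x_1,x_2,x_3,\dots)$ then it contains $P(cx_1,c'x_1,x_3,\dots)$ for all $c,c'>0$ (Br\"and\'en, Leake and Pak~\cite[Lemma~4.8]{BLP}).
\item If it contains $\sum_ja_jx^jy^{d-j}$ then $a_j^2\ge a_{j-1}a_{j+1}$ for all $j$ (see~\cite[Proposition~4.2]{BLP}).
\end{enumerate}

\begin{proof}[Proof of part 1 of Theorem~\ref{thm:odd}]
We have $U_k=\det[h_{2j-i}]_{i,j=1}^k$, where $h_j=0$ for $j<0$. The elementary symmetric polynomial $e_j$, evaluated at $b$ copies of $1$ and $m$ copies of $R/m$, is the coefficient of $z^j$ in $(1+z)^b(1+Rz/m)^m$. So it tends to $h_j$ as $m\to\infty$. The partition $(k,k-1,\dots,1)$ is self-conjugate, so the dual Jacobi--Trudi formula gives the coefficientwise limit
\[
U_k(R)=\lim_{m\to\infty}s_{(k,k-1,\dots,1)}\bigl(\underbrace{1,\dots,1}_b,\underbrace{R/m,\dots,R/m}_m\bigr).
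\]
By the three facts above, each polynomial on the right has log-concave coefficients, and this property passes to the limit. Now apply Proposition~\ref{prop:wronskian}.
\end{proof}

\subsection{Counting the poles}
Non-zero roots of Umemura polynomials are known to be simple~\cite{CLL}. Here we obtain simplicity and coprimality together from the differential equation. Note that~\eqref{eq:ODE} and~\eqref{eq:system} hold on $\C$ as identities between rational functions.

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:odd}]
Suppose that $M$ has order $m\ne0$ at $R_0\in\C$. Then $R_0\ne0$, and $R+\sigma=nM/M'$ vanishes at $R_0$ with derivative $n/m$. Equation~\eqref{eq:ODE} at $R_0$ reads $R_0^2(n^2-n^2/m^2)=0$. So all zeros and poles of $M$ are simple.

We count the poles using $V:=q^2+q'$, which can only be singular at poles of $M$ and at zeros of $M'$. Write $\zeta=R-R_0$. At a pole of $M$ we have $M'=c\,\zeta^{-2}(1+O(\zeta^2))$, so $q=-1/\zeta+O(\zeta)$ and $V=2/\zeta^2+O(1)$.

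At a zero of $M'$, of order $m$ say, we have $R_0\ne0$ and $M(R_0)\ne0$. So $\sigma$ has a pole of order $m$, and $t=p-Rq$ has a simple pole. The third equation of~\eqref{eq:system} forces $m=2$, and then shows that $\sigma-t'$ is regular. Thus $nM/M'$ has zero residue. Since $M=M(R_0)+O(\zeta^3)$, this means that $M'=c\,\zeta^2(1+O(\zeta^2))$. Hence $q=1/\zeta+O(\zeta)$, and $V$ is regular at $R_0$.

At infinity $q=p/R+O(R^{-2})$, so $R^2V\to p(p-1)$. It follows that $V=\sum_j2/(R-R_j)^2$, summed over the poles of $M$, and that there are $p(p-1)/2$ of them. This is the degree of $D_p$. So the roots of $D_p$ are simple and none of them is a root of $N_p$. The roots of $N_p$ are then zeros of $M$ of the same order, so they are simple too.
\end{proof}

\end{document}
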